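\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\title{A universal variety for linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{qsn}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\OO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
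\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\bm{{\mathbf m}}
\def\bD{{\mathbf D}}
\def\bL{{\mathbf L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
K\"uronya, Lozovanu and Maclean proved that projective varieties have only
countably many volume functions. We show that, once the dimension and the
Picard number are fixed, all those defined over $\overline{\Q}$ come from a
single variety.

More precisely, for all $n$ and $\rho$ we construct one smooth projective
variety $X$ such that the section ring of any $\rho$ divisors on any normal
$n$-dimensional projective variety over $\overline{\Q}$ is the restriction of a
section ring of $X$ to a subvariety. No finite generation is assumed and no
degree is bounded. The same holds with $\Q$ replaced by any finitely generated
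field of characteristic zero. We also construct a single rational variety whose
complete linear series include those of all blow-ups of $\P^N$ along $r$
unirational subvarieties of arbitrary degree.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a projective variety of dimension $n$ in characteristic zero, and let
$\bD=(D_1,\dots,D_\rho)$ be Cartier divisors on $Y$. For $\bm\in\N^\rho$ write
$\bm\bD=\sum m_iD_i$ and $|\bm|=\sum m_i$. The growth of the section ring
\[
R(Y,\bD)=\bigoplus_{\bm\in\N^\rho}H^0(Y,\OO_Y(\bm\bD))
\]
is measured by the volume function $\vol_Y$. Zariski \cite{Za} found that this
ring need not be finitely generated, and Cutkosky \cite{Cu} that volumes can be
irrational. Many algebraic volumes are constructed in \cite{BN}, and a
transcendental one in \cite{KLM}.

Lazarsfeld and Musta\c t\u a \cite{LM} extended the theory to non-complete
multigraded linear series. The main geometric source of these is restriction.
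If $V\subseteq X$ is a subvariety and $\bL=(L_1,\dots,L_\rho)$ are line bundles
on $X$, let $H^0(X|V,\bm\bL)$ be the image of $H^0(X,\bm\bL)$ in
$H^0(V,\bm\bL|_V)$, and put
\[
R(X|V,\bL)=\bigoplus_{\bm\in\N^\rho}H^0(X|V,\bm\bL).
\]
The volume function of this series is the restricted volume $\vol_{X|V}$ of
\cite{ELMNP}.

K\"uronya, Lozovanu and Maclean \cite{KLM} asked which functions occur as volume
functions. They showed that abstract multigraded series realize every
continuous, homogeneous and log-concave function, whereas projective varieties
realize only countably many. Their proof of countability runs through
infinitely many Hilbert schemes, each of them stratified in countably many ways,
and it gives no relation between the functions coming from different strata.

For very ample divisors the situation is simpler: there is one ambient variety,
$\P^{2n+1}$, in which all smooth $n$-folds lie. Our main result is that
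arbitrary linear series, finitely generated or not, also have a common ambient
variety. Throughout, $k$ is a finitely generated field of characteristic zero.
The main case is $k=\Q$.

\begin{theoremA}
For all $n,\rho\geq1$ there is a smooth projective variety $X$ over $k$ with the
following property. Let $Y$ be any normal projective variety of dimension $n$
over $\bar k$, and let $\bD=(D_1,\dots,D_\rho)$ be Cartier divisors on $Y$. Then
there are a subvariety $V\subseteq X_{\bar k}$ birational to $Y$, big line
bundles $\bL=(L_1,\dots,L_\rho)$ on $X$, and an isomorphism of $\N^\rho$-graded
algebras
\[
R(Y,\bD)\ \cong\ R(X_{\bar k}|V,\bL).
\]
In particular $\vol_Y(\bm\bD)=\vol_{X|V}(\bm\bL)$ for all $\bm\in\N^\rho$.
\end{theoremA}

Thus the volume functions of all $n$-folds of Picard number $\rho$ over
$\overline{\Q}$ are restricted volume functions of one variety. Taking $\rho=1$,
all volumes of Cartier divisors on $n$-folds over $\overline{\Q}$, whatever
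their Picard number, are restricted volumes on one variety. The countability of
volume functions is a consequence (Remark~\ref{rem:countable}). The variety $X$
cannot be a Mori dream space, since a quotient of a finitely generated ring is
finitely generated.

One cannot dispense with the subvariety $V$. If the section ring of an ample
divisor on a smooth $Y$ is a section ring of $X$, then $X$ dominates $Y$, and
the geometric genus of $Y$ is at most $h^0(X,\Omega^n_X)$. Nevertheless the
\emph{complete} linear series of a single variety already account for large
unbounded classes.

\begin{theoremB}
For all $N,r\geq 1$ there are a smooth projective rational variety $X$ over $k$
and prime divisors $E_1,\dots,E_r$ on $X$ with the following property. For any
subvarieties $Z_1,\dots,Z_r\subsetneq\P^N_k$ that are unirational over $k$,
there is a line bundle $L$ on $X$ such that
\[
H^0\Big(X,\,dL-\sum c_jE_j\Big)\ \cong\
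\big\{f\in H^0(\P^N,\OO(d))\ \big|\ \ord_{Z_j}f\geq c_j\text{ for all }j\big\}
\]
for all $d,c_1,\dots,c_r\geq0$, compatibly with multiplication.
\end{theoremB}

For instance, the symbolic Rees algebras of all rational curves in $\P^3$
parametrized over $\Q$ are section rings of one smooth projective variety.

The closest earlier results that we know are the universality theorems of Vakil
\cite{Va} for singularities of moduli spaces, and the work of Castravet, Laface,
Tevelev and Ugaglia \cite{CT,CLTU}, which transfers pathologies of blown-up
toric varieties to $\overline M_{0,n}$. There the ambient space grows with the
object to be realized. Here it does not, and in this respect Theorems A and B
resemble Higman's finitely presented group that contains all finitely presented
groups \cite{Hi}.

The proofs have two ingredients. In Section 1 we construct a variety with a
countable family of pencils that take, at finitely many fixed points over a
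function field, any prescribed non-zero values. We start from the $(-1)$-curves
on the plane blown up at nine points, which go back to Nagata \cite{Na}. We then
show that elimination of variables can be carried out by blowing up, and reach
all polynomials in a bounded number of steps by means of G\"odel's coding of
finite sets. Theorem B follows in Section 2.

In Section 3 we lift the section ring of an arbitrary $Y$ to a linear series
defined by multiplicities along graphs of polynomial maps, where the pencils can
be used. This step is modelled on Serre's example of an affine bundle without
non-constant functions \cite{Ha}, and on Winkelmann's description of functions
on quasi-affine varieties as invariants \cite{Wi}.

Our results locate all volume functions on one variety. They do not give an
intrinsic description of these functions, and they do not address the question
of \cite{KLM} whether volumes are periods.

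\subsection*{Conventions}
Varieties are geometrically integral, while subvarieties are only required to be
integral over the ground field. The fields denoted by $F$, $K$, $F'$, $K'$ are
finitely generated over $\Q$. We write $\ord_W$ for the order of vanishing at
the generic point of a subvariety $W$ of a smooth variety. We use repeatedly the
following fact. If a rational map of smooth varieties is defined and smooth at
the generic point of $W$, and maps $W$ dominantly to $Z$, then the pull-back of
$f$ has order $\ord_Zf$ along $W$.

\section{A variety with many pencils}

In this section we work over $\Q$. A \emph{pencil} on a smooth variety $U$ will
mean a line bundle $P$ together with two sections $s_0,s_1$ without a common
divisor of zeros, such that the monomials $s_0^is_1^{m-i}$ form a basis of
$H^0(U,mP)$ for every $m\geq0$. We always write $u=s_1/s_0$.

\begin{theorem}\label{thm:pencils}
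Given a field $F$ and $r\geq1$, there are a smooth projective rational variety
$U$, an extension $F'\supseteq F$ and points $p_1,\dots,p_r\in U(F')$ with the
following property. For all $h_1,\dots,h_r\in F^\times$ there is a pencil on $U$
such that, for every $j$, we have $s_0(p_j)\ne0$, the function $u$ is smooth at
$p_j$, and $u(p_j)=h_j$.
\end{theorem}

\begin{remark}
For $F=\Q(x)$ the $h_j$ are rational functions of arbitrary degree with
arbitrary coefficients. All of this information has to be stored in the class of
$P$, that is, in a fixed number of integers.
\end{remark}

We begin with some notation. A \emph{frame} is a smooth quasi-projective
rational variety $U$ with a torsor $\cT\to U$ under a split torus $T$, such that
\[
\Pic\cT=0,\qquad \OO(\cT)^\times=\Q^\times,\qquad \OO(U)=\Q .
\]
The ring $R=\OO(\cT)$ is graded by the characters of $T$, and each $R_\mu$ is
the space of sections of a line bundle on $U$. In other words $R$ is the Cox
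ring of $U$, see \cite{ADHL}. We regard the sections of a pencil as elements of
$R$. Projective spaces give frames, and so do products of frames; recall that
$\Pic$ and the group of units modulo constants are additive on products of
smooth rational varieties. We need two more constructions.

\emph{Blowing up.} Let $W\subset U$ be a subvariety of codimension at least $2$.
Remove the singular locus of $W$, blow up the rest of $W$, and multiply the
pull-back of $\cT$ by the $\Gm$-torsor of the exceptional divisor. If $e$ is the
equation of this divisor, the new ring is
\begin{equation}\label{eq:rees}
\bigoplus_{m\in\Z}\ \{f\in R\mid \ord_Wf\geq m\}\cdot e^{-m}.
\end{equation}
The complement of the prime divisor $e=0$ is $\cT|_{U\setminus W}\times\Gm$, so
we obtain a frame again.

\emph{Doubling.} The variety $\cT\times\cT$ with the diagonal action of $T$
gives a frame. Indeed, its quotient is a $T$-torsor over $U\times U$, and
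$R_\mu$ and $R_{-\mu}$ can both be non-zero only if $\mu=0$.

Given a one-parameter subgroup $\lambda$ of $T$, we call $s\in R_\mu$
\emph{rigid} if its divisor on $\cT$ is prime, if $R_{m\mu}=\Q s^m$ for all
$m\geq0$, and if $s$ has weight $1$ for $\lambda$.

\begin{lemma}\label{lem:double}
If $s$ is rigid, then $s_0=1\otimes s$ and $s_1=s\otimes1$ form a pencil on the
doubled frame, with $u(y,y')=s(y)/s(y')$. They have weights $0$ and $1$ for the
action of $\lambda$ on the first factor.
\end{lemma}

\begin{proof}
The part of $R\otimes R$ of degree $m\mu$ is
$\bigoplus_\alpha R_\alpha\otimes R_{m\mu-\alpha}$. If $f\in R_\alpha$ and
$f'\in R_{m\mu-\alpha}$ are non-zero, then $ff'$ is a scalar multiple of $s^m$.
Hence $f$ and $f'$ are scalar multiples of $s^j$ and $s^{m-j}$ for some $j$.
\end{proof}

\begin{definition}
A subset $\cG$ of a field $K$ is \emph{accessible} if there are a frame, an
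action of $\Gm$ on $\cT$, an extension $K'\supseteq K$ and points
$p,p_0\in\cT(K')$ with the following property. For each non-zero $g\in\cG$ there
is a pencil $s_0,s_1$ of weights $0,1$ such that $s_0$ vanishes at neither
point, $u(p)=g$ and $u(p_0)=1$.
\end{definition}

Using $\P^1$ and products of frames, we see that finite sets and finite unions
of accessible sets are accessible. Accessibility is preserved by embeddings of
fields. It is also preserved under multiplication by a fixed $c\in K^\times$,
since we may replace $p$ by $c\cdot p$. Because $u$ has weight $1$, it is smooth
wherever $s_0s_1\neq0$.

If $g_1,\dots,g_N\in K$ generate a field of transcendence degree $N-1$, the
ideal of polynomials vanishing at $(g_1,\dots,g_N)$ is generated by one
irreducible $G\in\Q[v_1,\dots,v_N]$. We call $G$ the \emph{relation} of the
tuple.

\begin{lemma}[Elimination]\label{lem:elim}
Let $\cG\subseteq K^\times$ be accessible, and let
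$y_0,\dots,y_r\in(F^\times)^N$. There are a frame with an action of $\Gm$, an
extension $F'\supseteq F$ and $F'$-points $q_0,\dots,q_r$ of its torsor with the
following property. If $G$ is the relation of a tuple in $\cG^N$ and
$G(y_0)\neq0$, then there is a pencil of weights $0,1$ with
\[
s_0(q_j)\ne0,\qquad u(q_j)=G(y_j)/G(y_0)\qquad(0\le j\le r).
\]
In particular, the set of all the quotients $G(y_1)/G(y_0)$ is accessible.
\end{lemma}

\begin{proof}
Let $\cT\to U$, $p$ and $p_0$ be given by the accessibility of $\cG$. Fix a
rational point $o\in\P^2$. Let $W\subset U^N\times\P^2$ be the closure of the
image of $(p,\dots,p,o)$, and let $\cT'$ be the torsor obtained by blowing up
$W$. Let $\lambda$ be the one-parameter subgroup that scales $e^{-1}$ with
weight $1$. None of this depends on $G$.

Now let $G$ be the relation of $(g_1,\dots,g_N)$, and let $d_i$ be its degree in
$v_i$. On the $i$-th factor choose a pencil $s_{i0},s_{i1}$ with $u_i(p)=g_i$,
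and put
\[
\widetilde G=G(u_1,\dots,u_N)\prod_i s_{i0}^{d_i}\ \in\ \OO(\cT^N).
\]

We claim that the divisor of $\widetilde G$ is prime. The open set where no
$s_{ij}$ vanishes maps $\Gm^N$-equivariantly to $\Gm^N$ by $(u_1,\dots,u_N)$. It
is therefore the product of $\Gm^N$ and a geometrically integral fibre. Since
$G$ is irreducible and is not a variable, $\widetilde G$ cuts out a prime
divisor there. A prime divisor in the complement is $\Gm^N$-invariant, and
exactly one of the $s_{ij}$ vanishes on it. If $\widetilde G$ vanished on it,
then so would each of its terms, because they have distinct weights. This is
impossible, as no $s_{ij}$ occurs in all the terms. The claim follows.

The map $(u_1,\dots,u_N)$ is smooth at the generic point of $W$, and it sends
$W$ dominantly to the hypersurface $G=0$. Hence a polynomial $f$ satisfies
$\ord_Wf(u_1,\dots,u_N)\geq m$ if and only if $G^m$ divides $f$. In particular
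$s=\widetilde Ge^{-1}$ is a regular function on $\cT'$ whose divisor is prime.
If moreover $f$ has degree at most $md_i$ in each $v_i$, it is a scalar multiple
of $G^m$. By \eqref{eq:rees} and the definition of a pencil, this shows that $s$
is rigid.

Let $F'$ be a compositum of $F$ and the field of definition of $p_0$. Define
$\tilde y_j\in\cT'(F')$ by taking $y_j\cdot(p_0,\dots,p_0)$ in $\cT^N$, a fixed
point of $\A^3\setminus0$ not lying over $o$, and $e=1$. Then
$s(\tilde y_j)=G(y_j)\prod_i s_{i0}(p_0)^{d_i}$. We conclude by
Lemma~\ref{lem:double}, with $q_j=(\tilde y_j,\tilde y_0)$.
\end{proof}

Elimination produces new accessible sets from old ones. The next lemma provides
infinite sets to start from.

\begin{lemma}\label{lem:nine}
The set $\{t^n\mid n\ge1\}\subset\Q(t)$ is accessible. Moreover, there are an
integer $q\geq1$ and an accessible set of polynomials $Z_n\in\Q[t]$, $n\geq2$,
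such that $Z_n$ vanishes at $1,\dots,n-1$ and all its complex roots lie in
$\frac1q\Z$.
\end{lemma}

\begin{proof}
For $w\in\C^9$ with distinct coordinates, let $S_w$ be the blow-up of $\P^2$ at
the points $(w_i,w_i^3)$ of the cuspidal cubic $y=x^3$. The strict transform of
the cubic is an irreducible anticanonical curve $D=3H-\sum E_i$ with $D^2=0$.
For $\alpha\in D^\perp$ put $\alpha(w)=\sum(\alpha\cdot E_i)w_i$. This linear
form determines $\alpha$, and $\alpha|_D$ is trivial if and only if
$\alpha(w)=0$.

A \emph{root} is a class $\alpha\in D^\perp$ with $\alpha^2=-2$. There are
finitely many roots modulo $\Z D$. Suppose that $D(w)\neq0$. An irreducible
curve $C\neq D$ with $C\cdot D=0$ is disjoint from $D$, so $C(w)=0$. By the
Hodge index theorem and adjunction, $C$ is then a root. Consider the classes
\[
\Lambda=H-E_1-E_2-E_3,\quad \alpha_j=E_1-E_4+jD,\quad
\Gamma_n=E_9+n(E_5-E_4)+n^2D ,
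\]
where $n\geq1$. The classes $\Lambda$ and $\alpha_j$ are roots, and
\[
\Lambda\cdot\alpha_j=1,\quad\Gamma_n^2=-1,\quad\Gamma_n\cdot D=1,\quad
\Gamma_n\cdot\Lambda=0,\quad\Gamma_n\cdot\alpha_j=j-n .
\]

\emph{Step 1: rigid elements.} Call $w$ \emph{good} if $D(w)\ne0$ and no root
other than $\pm\Lambda$ vanishes at $w$. Its coordinates are then distinct. By
Riemann--Roch $\Gamma_n$ is effective. For good $w$, a member of $|\Gamma_n|$
has the form $C+aD+b\Lambda$, with $a,b\geq0$ and $C$ irreducible, $C\cdot D=1$.
We have $C^2=-1-2a-2b^2$, while adjunction gives $C^2\geq-1$. So $\Gamma_n$ is
the class of an irreducible $(-1)$-curve.

This applies to the generic $w$. Let $f_n\in\Q[x,y,w]$ be the irreducible
equation of the corresponding plane curve. It has degree $3n^2$ in $x,y$, and
multiplicity exactly $m_i=\Gamma_n\cdot E_i$ at $(w_i,w_i^3)$. Form a frame by
blowing up $\P^2\times\P^9$ along the closures of the nine loci
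$(x,y)=(w_i,w_i^3)$. Let $s^{(n)}$ be the bihomogenization of $f_n$ multiplied
by $\prod e_i^{-m_i}$. Its divisor is prime. As $h^0(S_w,m\Gamma_n)=1$ for
generic $w$, any element with the same degree as $(s^{(n)})^m$ is a scalar
multiple of it.

Since $m_1-m_9=1$, all the $s^{(n)}$ are rigid for one and the same $\lambda$.
Since $m_4-m_1=n$, there is another one-parameter subgroup for which $s^{(n)}$
has weight $n$. Apply Lemma~\ref{lem:double} to the generic point of the torsor
and its translate by $t$ under this subgroup. This shows that $\{t^n\}$ is
accessible.

\emph{Step 2: restriction to a line.} Suppose now that
$\Lambda(w)=w_1+w_2+w_3=0$. The first three points lie on the line
$y=x^3-\prod_{i\le3}(x-w_i)$. Because $m_1=m_2=m_3=n^2$, the restriction of
$f_n$ to this line equals
\[
c_n(w)\prod_{i\leq3}(x-w_i)^{n^2}
\]
for some polynomial function $c_n$ on the hyperplane $\Lambda(w)=0$.

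If $w$ is good, then $c_n(w)\neq0$. Indeed, $h^0(\Gamma_n)=1$ near $w$ in
$\C^9$, so the equations of the curves $\Gamma_n$ form a line subbundle of the
trivial bundle of polynomials there. As $f_n$ has no factor depending on $w$
alone, it generates this subbundle. Thus $f_n(\cdot,\cdot,w)$ defines an
irreducible curve of degree $3n^2$, which does not contain the line.

On the other hand, $c_n$ vanishes on the subspace $\Lambda(w)=\alpha_j(w)=0$
whenever $1\leq j<n$. It is enough to check this at a very general point $w$ of
the subspace. The classes of $D^\perp$ that vanish at $w$ are those in the plane
spanned by $\Lambda$ and $\alpha_j$. So $D(w)\neq0$, and the roots vanishing at
$w$ are $\pm\Lambda$, $\pm\alpha_j$ and $\pm(\Lambda+\alpha_j)$. In particular
the $w_i$ are distinct.

We have $H^2(\alpha_j-D)=H^0(-\alpha_j)^\vee=0$, so $H^1(\alpha_j)$ maps onto
$H^1(\OO_D)\neq0$. Since $\chi(\alpha_j)=h^2(\alpha_j)=0$, the class $\alpha_j$
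is effective. Its components have degree zero on $D$, and one of them, say $C$,
satisfies $\Gamma_n\cdot C<0$. Then $C$ is a root from the above list other than
$\pm\Lambda$, so it meets the curve $\Lambda$. Every member of $|\Gamma_n|$
contains $C$, and hence meets $\Lambda$. As $\Gamma_n\cdot\Lambda=0$, it
contains $\Lambda$. Therefore $c_n(w)=0$.

\emph{Step 3: a line of parameters.} Choose $w^0,w^1\in\Q^9$ with
\[
\Lambda(w^0)=\alpha_0(w^0)=0,\quad D(w^0)=1,\qquad
\Lambda(w^1)=D(w^1)=0,\quad\alpha_0(w^1)=-1,
\]
and such that $\alpha(w^1)\neq0$ for every root
$\alpha\not\equiv\pm\Lambda\pmod{\Z D}$. Put $w(t)=w^0+tw^1$. Then $D(w(t))=1$
and $\alpha_j(w(t))=j-t$. The numbers $\alpha(w^0)$ have a common denominator,
and $\alpha(w^1)$ takes finitely many values on roots. So there is a $q$ such
that $w(t)$ is good for all $t\notin\frac1q\Z$. Choose $\xi\in\Q$ different from
the coordinates of $w^0$, and enlarge $q$ so that $w_i(t)\neq\xi$ for
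$t\notin\frac1q\Z$.

The value of $f_n$ at the point $x=\xi$ of the line in Step 2 is
$c_n(w(t))\prod_{i\le3}(\xi-w_i(t))^{n^2}$. This polynomial in $t$ vanishes at
$1,\dots,n-1$, and nowhere outside $\frac1q\Z$. Let $Z_n$ be its quotient by its
value at $t=1/(2q)$. Then $Z_n$ is the quotient of the values of $s^{(n)}$ at
two points that do not depend on $n$, and Lemma~\ref{lem:double} applies.
\end{proof}

From now on $x=(x_1,\dots,x_e)$ denotes a fixed finite set of variables.

\begin{lemma}\label{lem:ops}
Each of the following operations, applied to all elements of accessible sets of
rational functions over $\Q$, produces an accessible set.
\begin{enumerate}
\item Sums, differences, products and quotients of two elements.
\item The substitution $g(x,h(x))$, where $g\in\Q(x,t)$ has no pole at
$t=h\in\Q(x)$; and the derivative $\partial g/\partial t$.
\item Taking the monic numerator of a non-zero $g\in\Q(t)$.
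\item The sum $\sum_{A(\zeta)=0}\Phi(x,\zeta)$, where $A\in\Q[t]$ is
non-constant, $\Phi\in\Q[x,t]$, and no $\Phi(x,\zeta)$ is the zero polynomial.
\end{enumerate}
Moreover, $\Q$ is accessible.
\end{lemma}

\begin{proof}
(1) Let $a$ be a new variable and $g_1,g_2\in\Q(x)^\times$. The relation of
$(x,ag_1,ag_2)$ is $g_2v_1-g_1v_2$, up to a factor in $\Q(x)^\times$. Fix
$b,b',c\in\Q^\times$ with $b\ne b'$. Evaluate the relation at $(x,b,1)$ and
$(x,b',1)$, and multiply the quotient by $c$. By Lemma~\ref{lem:elim}, the
elements
\[
\gamma(g_1/g_2),\qquad\text{where }\ \gamma(z)=c\,\frac{b-z}{b'-z},
\]
form an accessible set. Taking $g_2=1$, we see that $\gamma$ preserves
accessibility. These $\gamma$ are the rational points of a dense open subset of
$\mathrm{PGL}_2$, so every element of $\mathrm{PGL}_2(\Q)$ is a product of two
of them. Finitely many exceptional values do not matter. Hence quotients and
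fixed M\"obius transformations preserve accessibility, and these give all four
operations.

It follows that for $K$ purely transcendental Lemma~\ref{lem:elim} remains valid
when some $g_i$, or some coordinates of the $y_j$, are zero. Indeed, if $c$ is a
new variable, the relation of $(c,g_1+c,\dots,g_N+c)$ is
$G(v_1-v_0,\dots,v_N-v_0)$, and we evaluate it at the points $(c,y_j+c)$.

(2) The relation of $(x,t-h,g)$ is $vB(x,w)-A(x,w)$, where $A/B=g(x,w+h)$ in
lowest terms. By assumption $B(x,0)\ne0$. The quotient of its values at
$(x,0,1)$ and $(x,0,2)$ is a fixed M\"obius transform of $g(x,h(x))$. The
derivative is obtained by substituting $t'=t$ in $(g(x,t')-g(x,t))/(t'-t)$.

The derivative of $t^n$ at $t=1$ is $n$. So Lemma~\ref{lem:nine} and (1) show
that $\Q$ is accessible.

(3) Write $g=A/B$ in lowest terms. The relation of $(t,g)$ is $vB(t)-A(t)$.
Evaluating it at $(t,0)$ and $(t',0)$ gives $A(t)/A(t')$. Now substitute a
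suitable rational number for $t'$, and multiply by a suitable rational number.

(4) Let $\varepsilon$ be a new variable, and put $g=\varepsilon t-1/\Phi$ and
$w=A(t)$. The conjugates of $t$ over $\Q(x,\varepsilon,w)$ give distinct
conjugates of $g$. So the relation of $(x,\varepsilon,A(t),g)$ is
\[
G=c(x,\varepsilon,w)\prod_{A(\zeta)=w}
\Big(v-\varepsilon\zeta+\frac1{\Phi(x,\zeta)}\Big)
\]
for some polynomial $c$. The coefficients of the product have no pole along
$w=0$. As $G$ is irreducible, $w$ does not divide $c$. Let $\Psi$ be the
quotient of the values of $G$ at $(x,\varepsilon,0,v)$ and
$(x,\varepsilon,0,v')$. Substituting $v'=v$ in $(\Psi-1)/(v-v')$ gives
\[
\sum_{A(\zeta)=0}\Big(v-\varepsilon\zeta+\frac1{\Phi(x,\zeta)}\Big)^{-1}.
\]
It remains to substitute $\varepsilon=0$ and then $v=0$.
\end{proof}

Every application of Lemma~\ref{lem:ops} enlarges the frame. The point of the
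next lemma is that a number of applications depending only on $e$ is enough.

\begin{lemma}\label{lem:all}
The whole polynomial ring $\Q[x_1,\dots,x_e]$ is accessible.
\end{lemma}

\begin{proof}
We first show that the polynomials $A_S=\prod_{j\in S}(t-j)$, where $S$ runs
over all finite non-empty sets of positive integers, form an accessible set.
Given $S$, choose $n>\max S$, and let $\Sigma\subset\frac1q\Z$ be the set of
roots of $Z_n$. It contains $S$. Choose an integer $b$ with $j+b>0$ for all
$j\in\Sigma$, and an integer $\nu\geq q$ with $\nu\geq q|j-j'|$ for all
$j,j'\in\Sigma$. Put
\[
\ell(t)=1+\nu!\,q\,(t+b),\qquad c=\prod_{j\in S}\ell(j).
\]
The numbers $\ell(j)$, $j\in\Sigma$, are integers greater than $1$ with no prime
factor $\le\nu$. Hence they are prime to $q$ and pairwise coprime.

If $j\in S$, then $c/\ell(j)$ is an integer between $1$ and $c$, so it is a root
of $Z_{c+1}$. If $j\in\Sigma\setminus S$, then $c/\ell(j)\notin\frac1q\Z$, so it
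is not a root. Therefore $A_S$ is the greatest common divisor of the numerators
$A$ of $Z_n/Z_n'$ and $B$ of $Z_{c+1}(c/\ell(t))$. This greatest common divisor
is $A$ divided by the numerator of $A/B$. We have used a fixed number of
operations from Lemma~\ref{lem:ops}, so the set of all $A_S$ is accessible.

For the same reason the polynomials
\[
\Phi_d(x,t)=\Big(1+\sum_{i=1}^e x_i\,t^{(d+1)^{i-1}}\Big)^d,\qquad d\geq1,
\]
form an accessible set. Every monomial in $x$ of degree at most $d$ occurs in
$\Phi_d$, and distinct monomials come with distinct powers of $t$. So the
$\Phi_d(x,j)$, $j=1,2,\dots$, span the polynomials of degree at most $d$. Any
non-zero $f\in\Q[x]$ is thus a rational multiple of a sum of terms
$\pm\Phi_d(x,j)$, possibly with repetitions.

We remove the repetitions by Prouhet's device. If $\delta>\deg_t\Phi_d$, then a
finite difference of order $\delta$ kills $\Phi_d$. So for any positive integers
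$b_1,\dots,b_\delta$,
\[
\Phi_d(x,j)=\sum_{\emptyset\neq I\subseteq\{1,\dots,\delta\}}(-1)^{|I|+1}\,
\Phi_d\Big(x,j+\sum_{i\in I}b_i\Big).
\]
Apply this to each term in turn, with new and rapidly increasing $b_i$ each
time. All the resulting integers are distinct, and we obtain
\[
f=c'\Big(\sum_{j\in S_+}\Phi_d(x,j)-\sum_{j\in S_-}\Phi_d(x,j)\Big)
\]
with $c'\in\Q$ and finite sets $S_\pm$ of positive integers. We conclude by
Lemma~\ref{lem:ops}(4) for the polynomials $A_{S_\pm}$, and by
Lemma~\ref{lem:ops}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencils}]
Let $a=(a_1,\dots,a_e)$ generate the field $F$, and put $y_j=(a,j,0)\in F^{e+2}$
for $0\le j\le r$. Apply Lemma~\ref{lem:elim}, in the form allowing zeros, to
these points and to the accessible set $\Q[x_1,\dots,x_e,z]$.

Given $h_1,\dots,h_r$, write $h_j=f_j(a)/f_0(a)$ with $f_0,\dots,f_r\in\Q[x]$.
Choose $f\in\Q[x,z]$ with $f(x,j)=f_j(x)$ for all $j$. The relation of $(x,z,f)$
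is $G=v-f(x,z)$, and $G(y_j)/G(y_0)=h_j$. We thus get a pencil with
$u(q_j)=h_j$. It is smooth at $q_j$ because $h_j\ne0$.

Finally, let $U$ be a smooth projective compactification of the base of the
frame, and let $p_j$ be the image of $q_j$. Each pencil extends to $U$: take for
$P$ the line bundle of the polar divisor of $u$. The extension has no new
sections, so it is again a pencil.
\end{proof}

\section{Complete linear series on a fixed variety}

We now use the pencils to replace vanishing conditions along varying
subvarieties by vanishing conditions along fixed ones. Fix a smooth projective
variety $Q$ over $k$, a field $F\supseteq k$, points $a_1,\dots,a_r\in Q(F)$,
and an integer $s\geq1$.

\begin{proposition}\label{prop:realize}
There are a smooth projective rational variety $U$ over $k$, a birational
morphism $\pi:X\to Q\times U^s$ from a smooth projective variety, and prime
divisors $E_1,\dots,E_r$ on $X$ with the following properties.
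\begin{enumerate}
\item The map $\pi$ is an isomorphism over the complement in $Q$ of the closures
of the $a_j$.
\item Let $h_1,\dots,h_r\in(F^\times)^s$, and let $Z_j\subset Q\times\A^s$ be
the closure of $(a_j,h_j)$. Then there are a line bundle $P$ on $U^s$, a section
$\tau$ of $P$, and a rational map $u=(u_1,\dots,u_s):U^s\dashrightarrow\A^s$,
regular where $\tau\neq0$, such that $G\mapsto\tau^dG(u)$ is an isomorphism from
\[
\big\{G\in H^0(Q,M)[v_1,\dots,v_s]\ \big|\
\deg_{v_l}G\leq d,\ \ \ord_{Z_j}G\geq c_j\ \text{ for all }l,j\big\}
\]
onto $H^0\big(X,\pi^*(M\boxtimes dP)-\sum c_jE_j\big)$, for every line bundle
$M$ on $Q$ and all $d,c_1,\dots,c_r\geq0$. Each $h_j$ is the value of $u$ at a
point where $\tau\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $U$ and $p_1,\dots,p_r$ from Theorem~\ref{thm:pencils}, and extend scalars
to $k$. Let $W_j\subset Q\times U^s$ be the closure of $(a_j,p_j,\dots,p_j)$.
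These are distinct proper subvarieties, because some pencil takes distinct
rational values at the $p_j$. Let $X$ be a resolution of the blow-up of the
product of their ideals, chosen to be an isomorphism away from the $W_j$. Each
valuation $\ord_{W_j}$ is given by a prime divisor $E_j$ on $X$. The sections of
$\pi^*(M\boxtimes dP)-\sum c_jE_j$ are then the sections of $M\boxtimes dP$ of
order at least $c_j$ along each $W_j$.

On the $l$-th factor of $U^s$ choose a pencil whose value at $p_j$ is the $l$-th
coordinate of $h_j$. Let $P$ be the exterior product of the $s$ line bundles,
and let $\tau$ be the product of the sections $s_0$. By the K\"unneth formula,
the sections of $M\boxtimes dP$ are exactly the $\tau^dG(u)$ with
$\deg_{v_l}G\le d$ for all $l$. The map $\mathrm{id}_Q\times u$ is smooth at the
generic point of $W_j$, and sends $W_j$ dominantly to $Z_j$. Hence
$\ord_{W_j}\tau^dG(u)=\ord_{Z_j}G$.
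\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Proposition~\ref{prop:realize} with $Q$ a point, $s=N$,
$F=k(x_1,\dots,x_N)$, and $r+1$ points indexed by $j=0,\dots,r$. The resulting
$X$ is rational.

Given $Z_1,\dots,Z_r$, choose general affine coordinates $w_1,\dots,w_N$ on
$\P^N$, and put $v_l=1+1/w_l$. This change of coordinates is an isomorphism at
the generic point of each $Z_j$, and the $v_l$ are non-zero there. Since $Z_j$
is unirational over the infinite field $k$, it is dominated by $\A^N$. So in the
coordinates $v$ it is the closure of a point $h_j\in(F^\times)^N$. Put
$h_0=(1,\dots,1)$.

The map
\[
f(w)\ \longmapsto\ G=f(w)\prod_l(v_l-1)^d
\]
identifies the polynomials of total degree at most $d$ in $w$ with the
polynomials in $v$ that have degree at most $d$ in each variable and order at
least $(N-1)d$ at $h_0$. It is multiplicative, and it preserves the orders along
the $Z_j$. Thus $L=\pi^*P-(N-1)E_0$ has the required property.
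\end{proof}

\section{Restricted linear series on a fixed variety}

In this section we prove Theorem A. We first record its consequence for volume
functions.

\begin{remark}\label{rem:countable}
Let $Y$ be a projective variety of dimension $n$ and Picard number $\rho$ over
$\bar k$. Choose $D_1,\dots,D_\rho$ whose classes span a cone containing the big
cone. Volumes do not change under normalization, so Theorem A computes $\vol_Y$
at all the classes $\bm\bD$. By homogeneity and continuity, this determines
$\vol_Y$ on $N^1(Y)_\R$.

A complex variety with finitely many divisors on it can be defined over a field
isomorphic to the algebraic closure of some $\Q(t_1,\dots,t_c)$. For each $c$
there are only countably many choices of $V$ and $\bL$. We thus recover the
countability of volume functions, \cite[Theorem B]{KLM}.
\end{remark}

We need one auxiliary variety, which is independent of all the data. Let $C$ be
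a curve of genus $2$ over $\Q$ with a non-torsion line bundle $\eta$ of degree
zero. For example, take the curve $y^2=x^6-2$, and pull back $\eta$ from the
elliptic curve $y^2=x^3-2$, which has positive rank. Since
$H^1(C,\eta^{-1})\neq0$, there is a non-split extension
\[
0\longrightarrow\OO_C\longrightarrow\cV\longrightarrow\eta\longrightarrow0 .
\]
Let $\Theta\to C$ be the bundle of isomorphisms $\varphi:\A^2\to\cV_c$. It is
affine over $C$. Define
\[
(x_1,x_2):\Theta\longrightarrow\A^2\setminus0,\qquad
\varphi\longmapsto\varphi^{-1}(1).
\]
We let $\Gm$ act on $\Theta$ by scalars, so that $x_1$ and $x_2$ have weight
$1$. We also fix two sections $\sigma_1,\sigma_2$ of $B=\omega_C^{\otimes2}$
whose divisors are reduced and disjoint. From now on all of this is regarded
over $k$.

\begin{lemma}\label{lem:const}
For every scheme $\cY$ of finite type over $\A^2\setminus0$ we have
$\OO(\Theta\times_{\A^2\setminus0}\cY)=\OO(\cY)$.
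\end{lemma}

\begin{proof}
The map $\Theta\to\A^2\setminus0$ is a Zariski locally trivial bundle. Its fibre
is the total space of $\cV$ with the subbundle $\OO_C$ removed, and we must show
that a regular function on this fibre is constant. We may assume that the
function is non-zero and homogeneous of some weight $a$ under scaling. It is
then a section of $\eta^{-a}$ on the bundle of splittings of $\cV\to\eta$, which
is a non-trivial torsor under $\eta^{-1}$.

Let $j$ be its degree on the fibres of this torsor. Its leading coefficient is a
non-zero section of $\eta^{j-a}$. So $j=a$, and the coefficient vanishes
nowhere. If $j>0$, the barycentre of the $j$ zeros in each fibre would be a
section of the torsor. Hence $j=a=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
\emph{The variety $X$.} Put
\[
\cQ=\Theta\times\A^{2n}\times(\A^{n+1})^\rho ,
\]
with coordinates $x_3,\dots,x_{2n+2}$ on $\A^{2n}$ and
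$z_i=(z_{i0},\dots,z_{in})$ on the $i$-th copy of $\A^{n+1}$. Let the torus
$\Gm\times\Gm^\rho$ act so that each $x_l$ has degree $(1,0)$ and each $z_{il}$
has degree $(1,\mathbf e_i)$. Here $\Gm^\rho$ acts trivially on $\Theta$.

The open set $\cQ'\subset\cQ$ where all the vectors $z_i$ are non-zero is a
torsor over a smooth quasi-projective variety $Q'$, namely the product of
$(\P^n)^\rho$ and a vector bundle over $\Theta/\Gm$. Fix a smooth projective
compactification $Q\to C$ of $Q'$. Let $a_1,\dots,a_r$ be the generic points of
the fibres of $Q'$ over the closed points of $C$ where $\sigma_1\sigma_2$
vanishes, regarded as points over one field $F$. Let $X$ be the variety given by
Proposition~\ref{prop:realize} for these data and $s=2n+2+2n\rho$. It depends
only on $k$, $n$ and $\rho$.

\emph{Equations for $Y$.} Let $Y$ and $\bD$ be given. Since $Y$ is normal, we
may replace it by a resolution. Then $Y$ and $\bD$ have a model $Y_0$ over a
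finite extension of $k$. We regard $Y_0$ as a smooth projective $k$-scheme, so
that $Y$ is a connected component of $Y_0\otimes_k\bar k$.

Choose a very ample $A$ on $Y_0$ such that all $A+D_i$ are globally generated.
General sections $x_1,\dots,x_{2n+2}$ of $A$ embed $Y_0$ in $\P^{2n+1}_k$, and
the locus $x_1=x_2=0$ has codimension at least $2$ in $Y_0$. The ideal sheaf of
$Y_0$ is generated by $2n+2$ general forms of large degree.

For each $i$ choose $n+1$ non-zero sections that generate $A+D_i$. The kernel of
$\OO^{n+1}\to\OO(A+D_i)$ is a vector bundle of rank $n$. After a large twist it
is generated by $2n$ sections, and these lift to homogeneous polynomials in $x$
and $z_i$ that are linear in $z_i$. Altogether we have $s$ homogeneous
polynomials $g_1,\dots,g_s$.

They define a smooth closed subscheme
$\cY\subset(\A^2\setminus0)\times\A^{2n}\times(\A^{n+1})^\rho$. It is the total
space of $\bigoplus_i\OO(-A-D_i)$ over the part of the cone on $Y_0$ where
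$(x_1,x_2)\ne0$. Let
\[
\cZ=\Theta\times_{\A^2\setminus0}\cY=\{g_1=\dots=g_s=0\}\subset\cQ,\qquad
\cZ'=\cZ\cap\cQ' .
\]
By Lemma~\ref{lem:const} and the normality of $Y_0$, the functions of degree
$(0,\bm)$ on these schemes are
\begin{equation}\label{eq:Z}
\OO(\cZ)_{(0,\bm)}=\OO(\cZ')_{(0,\bm)}=H^0(Y_0,\bm\bD)
\qquad(\bm\in\N^\rho).
\end{equation}

These functions need not extend to $\cQ$, so we enlarge the ambient space. In
the total space of $(B^{-1})^{\oplus2s}$ over $\cQ$, with fibre coordinates
$y_l,y_l'$, let $\cX$ be defined by
\[
\sigma_1y_l+\sigma_2y_l'=g_l\qquad(1\leq l\leq s).
\]
This is an affine bundle over $\cQ$, and $\cZ$ is its closed subscheme
$y=y'=0$. We give $y_l$ and $y_l'$ the degree of $g_l$.

The morphism $\cX\to C$ is affine. Let $\cA$ be the corresponding sheaf of
algebras on $C$. Since $\Theta$ is closed in the total space of
$\cV^{\oplus 2}\oplus\eta^{-1}$, the algebra $\cA$ is generated by the image of
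\[
\cE=(\cV^\vee)^{\oplus2}\oplus\eta\oplus\OO_C^{\oplus(2n+\rho(n+1))}
\oplus B^{\oplus2s}.
\]
Let $\cA_d\subset\cA$ be the image of $\Sym^{\leq d}\cE$.

\begin{lemma}\label{lem:lift}
There is an integer $\kappa\ge1$ such that, for all $\bm\neq0$, every
$f\in H^0(Y_0,\bm\bD)$ is the restriction to $\cZ$ of an element
$\tilde f\in H^0(C,\cA_{\kappa|\bm|})$ of degree $(0,\bm)$.
\end{lemma}

\begin{proof}
Let $\cJ\subset\cA$ be the ideal of $\cZ$, which is generated by the image of
$B^{\oplus2s}$. Let $\cJ_d\subseteq\cJ\cap\cA_d$ be the image of
$\Sym^{\leq d-1}\cE\otimes B^{\oplus2s}$. This bundle is filtered by line
bundles of degree at least $4$, so its $H^1$ vanishes. As $C$ is a curve, it
follows that $H^1(C,\cJ_d)=0$. Therefore
\begin{equation}\label{eq:onto}
H^0(C,\cA_d)\longrightarrow H^0(C,\cA_d/\cJ_d)
\end{equation}
is surjective for all $d$. The ideal $\bigoplus_d(\cJ\cap\cA_d)$ of the
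Noetherian algebra $\bigoplus_d\cA_d$ is finitely generated. So there is a
constant $c$ with $\cJ\cap\cA_d\subseteq\cJ_{d+c}$ for all $d$.

The ring $\bigoplus_{\bm}H^0(Y_0,|\bm|A+\bm\bD)$ is finitely generated, since
the $A+D_i$ are globally generated. Each $fx_1^ix_2^{|\bm|-i}$ is therefore a
polynomial of degree at most $|\bm|+1$ in a fixed finite set of functions on
$\cZ$. Over each member of a finite affine cover of $C$ there are functions
$b_1,b_2$ on $\Theta$ with $b_1x_1+b_2x_2=1$, and then
\[
f=f\cdot(b_1x_1+b_2x_2)^{|\bm|}.
\]
Hence $f$ is a section of the subsheaf $\cA_d/(\cJ\cap\cA_d)$ of $\cA/\cJ$ for
$d=\kappa_0|\bm|$, with $\kappa_0$ independent of $f$ and $\bm$. This sheaf maps
to $\cA_{d+c}/\cJ_{d+c}$. By \eqref{eq:onto}, $f$ lifts to $H^0(C,\cA_{d+c})$.
Take the component of degree $(0,\bm)$ of a lift, and put $\kappa=\kappa_0+c$.
\end{proof}

\emph{The line bundles.} For each $l$ let $\chi_l$ be the monomial in
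$x_1,z_{10},\dots,z_{\rho0}$ that has the same degree as $g_l$, and put
$\chi=\prod\chi_l$. Then $g_l/\chi_l$ is a rational function on $Q$. Define
$h_j\in F^s$ by
\[
h_j=\begin{cases}
(1,\dots,1)&\text{if }\sigma_1(a_j)=0,\\
\big(1+(g_l/\chi_l)(a_j)\big)_{l}&\text{if }\sigma_2(a_j)=0.
\end{cases}
\]
All the coordinates are non-zero, because every fibre of $\cZ'\to C$ contains
points with $\chi\neq0$, and the $g_l$ vanish there. Let $Z_j$, $P$, $\tau$ and
$u$ be as in Proposition~\ref{prop:realize}.

The functions of degree $(0,\mathbf e_i)$ on $\cQ'$ are the sections of a line
bundle on $Q'$. Extend it to a line bundle $M_i$ on $Q$, in a way to be
specified below, and put
\[
L_i=\pi^*\big((M_i+2\kappa B)\boxtimes\kappa P\big)-\kappa\sum_jE_j .
\]
Fix $\bm\ne0$ and write $d=\kappa|\bm|$. By Proposition~\ref{prop:realize},
$H^0(X,\bm\bL)$ is the space of polynomials $G(v_1,\dots,v_s)$ with coefficients
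in $H^0(Q,\sum m_iM_i+2dB)$ that have degree at most $d$ in each variable and
order at least $d$ along every $Z_j$. To such a $G$ we associate the rational
function
\[
\theta(G)=\frac{G(1,\dots,1)}{(\sigma_1\sigma_2)^d}\,\bigg|_{\cZ'},
\]
which has degree $(0,\bm)$.

\begin{lemma}\label{lem:image}
For a suitable choice of the $M_i$, the image of $\theta$ is $H^0(Y_0,\bm\bD)$
for all $\bm\neq0$.
\end{lemma}

\begin{proof}
We pull back to $\cQ'$ and use the variables $w_l=\chi_l\cdot(v_l-1)$. Over the
open set $\chi\neq0$, the $Z_j$ are the components of the two disjoint smooth
loci with ideals $(\sigma_1,w)$ and $(\sigma_2,w-g)$. So $G$ lies in the $d$-th
powers of both ideals there. Substitute $w=\sigma_1y$, so that
$w-g=-\sigma_2y'$. We see that $G/(\sigma_1\sigma_2)^d$ becomes a regular
function on the part of $\cX$ lying over $\cQ'\cap\{\chi\neq0\}$. Its
restriction to $y=y'=0$ is $\theta(G)$.

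Thus $\theta(G)$ is regular where $\chi\neq0$. By its definition it is also
regular where $\sigma_1\sigma_2\neq0$. The remaining locus has codimension at
least $2$ in the smooth scheme $\cZ'$. So $\theta(G)$ is regular on $\cZ'$, and
by \eqref{eq:Z} it lies in $H^0(Y_0,\bm\bD)$.

Conversely, let $f\in H^0(Y_0,\bm\bD)$, and take $\tilde f$ from
Lemma~\ref{lem:lift}. Substitute $y=w/\sigma_1$ and $y'=(g-w)/\sigma_2$, and put
$G=(\sigma_1\sigma_2)^d\tilde f$. Locally over $C$, the function $\tilde f$ is a
combination of monomials $y^\alpha y'^\beta$ with $|\alpha|+|\beta|\leq d$. Such
a monomial contributes
\[
\sigma_1^{d-|\alpha|}w^\alpha\cdot\sigma_2^{d-|\beta|}(g-w)^\beta .
\]
Hence $G$ is a polynomial in $v$ of degree at most $d$, of order at least $d$
along each $Z_j$, and its coefficients are sections of $\sum m_iM_i+2dB$ over
$Q'$.

Over each member of a finite cover of $C$, these coefficients are polynomials of
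degree $O(|\bm|)$ in finitely many fixed homogeneous functions. For any initial
choice of the $M_i$, their poles along the divisors in $Q\setminus Q'$ therefore
have order $O(|\bm|)$, uniformly in $f$ and $\bm$. After adding a large fixed
multiple of these divisors to each $M_i$, the coefficients are regular on $Q$.
Then $G\in H^0(X,\bm\bL)$ and $\theta(G)=f$.
\end{proof}

\emph{The subvariety.} We now extend scalars to $\bar k$. Choose a point
$c\in C$ with $\sigma_1\sigma_2(c)\neq0$, and a section of
$\Theta_c\to\A^2\setminus0$ over the open set $x_1\neq0$. Together with the
normalization $x_1=z_{10}=\dots=z_{\rho0}=1$, this gives a rational map
\[
\iota:Y\dashrightarrow\cZ' .
\]
Its composite with $\cZ'\to Q'$ is birational onto its image, because the point
$(x_1:\dots:x_{2n+2})$ is determined by a point of $Q'$.

One of the $h_j$ equals $(1,\dots,1)$. So there is a closed point $o\in U^s$
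with $\tau(o)\neq0$ and $u(o)=(1,\dots,1)$. The map $\pi$ is an isomorphism over
$c$, and we let $V\subset X_{\bar k}$ be the closure of the image of
$(\iota,o)$. Then $V$ is birational to $Y$.

The restriction of the section $\tau^dG(u)$ to $V$ is
\[
\big(\tau(o)\sigma_1(c)\sigma_2(c)\big)^{\kappa|\bm|}\cdot\iota^*\theta(G).
\]
Here $\iota^*\theta(G)$ is the section $\theta(G)|_Y$ of $\bm\bD$, written in
fixed rational trivializations of the $D_i$. Moreover
$H^0(Y_0,\bm\bD)\otimes_k\bar k$ maps onto $H^0(Y,\bm\bD)$. By
Lemma~\ref{lem:image} we obtain isomorphisms
\[
H^0(X_{\bar k}|V,\bm\bL)\cong H^0(Y,\bm\bD),
\]
which are compatible with multiplication. For $\bm=0$ both sides are $\bar k$.

It remains to make the $L_i$ big. Fix an ample $H$ on $X$, and replace $X$ by
$\P(\OO_X\oplus H)$, with tautological class $\xi$. We embed $X$ in it as the
section given by the quotient $\OO_X$. For large $b$ the bundles $L_i+b\xi$ are
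big. The sections of $\bm\bL+b|\bm|\xi$ form the space
$\bigoplus_{j=0}^{b|\bm|}H^0(X,\bm\bL+jH)$, and restriction to $X$ is the
projection onto the summand $j=0$. So the restricted algebra on $V$ does not
change. This completes the proof of Theorem A.
\end{proof}

\begin{remark}
Suppose that $Y$ is smooth and $Z\subset Y$ is a subvariety. We may choose the
sections above so that $\iota$ is defined at the generic point of $Z$. Replacing
$V$ by the image of $Z$, we find that the restricted algebra $R(Y|Z,\bD)$ is
also a restricted algebra of $X$. So $X$ is universal for restricted linear
series on smooth $n$-folds as well.
\end{remark}

The ground field enters the construction only through the coefficients of the
equations $g_l$, which have to be values of pencils at fixed points. For this
reason our $X$ depends on the transcendence degree of $k$. A subvariety of a
fixed complex variety can, however, depend on arbitrarily many parameters, which
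suggests the following question.

\begin{qsn}
Given $n$ and $\rho$, is there one smooth complex projective variety for which
Theorem A holds for all complex $Y$ at once?
\end{qsn}

\end{document}
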